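# Derivation of prethermalization plateaus and their lifetime in weakly coupled unitary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Lando, Dietz and Flach found numerically that the time-dependent largest Lyapunov exponent $\Lambda(t)$ of nonlinear unitary circuit maps can saturate at trajectory-dependent values. We prove that such plateaus occur in the same deterministic map, with Gibbs initial conditions and any number $N\ge2$ of unit cells. We let the coupling $\theta$ tend to zero at nonlinearity $g=\theta^{-\alpha}$. For every $\alpha>1$, $\Lambda(t)$ saturates at a value fixed by the initial local norms, which the strongest bond alone determines to within $\frac12\ln3$. For $0\le\alpha<1$ typical trajectories have no plateau, so the threshold is sharp. For $\alpha>17$ we obtain the entire thermalization process. The standard deviation $\sigma(t)$ converges to a function of $\theta^2t$ that crosses over from a nonzero constant to the decay $t^{-1/2}$, and the plateau lifetime is asymptotically proportional to $\theta^{-2}$. The limiting spread of the plateau values decays with $N$ more slowly than any power.

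## I. Introduction

A many-body system with almost conserved quantities can become chaotic long before it thermalizes. The first process is measured by the Lyapunov time, and the second by the time that averages along a trajectory need to forget the initial state. In weakly perturbed integrable lattices, the relation between these times depends on whether the perturbation couples the actions in a long range network (LRN) or a short range network (SRN) [1,2]. Nonlinear unitary circuit maps realize both classes, and the classification continues to be tested numerically [3,4].

The largest Lyapunov exponent is itself a time average. Zhang, Lando, Dietz and Flach [5] followed its mean $\mu(t)$ and standard deviation $\sigma(t)$ over random initial conditions. At small coupling they saw long intervals in which $\mu$ had converged while $\sigma$ hardly decayed, and they proposed the duration of these plateaus as a new time scale. Their evidence is numerical. It leaves open what fixes the plateau of a given trajectory, how the lifetime depends on the coupling, and why larger systems do not remove the effect.

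Several earlier ideas bear on these questions. Chirikov estimated Lyapunov exponents by treating phases as random [6]. Lam and Kurchan related the exponent of a noisy integrable system to its slowly diffusing actions [7], and slow conserved modes are known to enhance Lyapunov fluctuations [8,9]. On the rigorous side, exponents of coupled standard maps have been estimated in the presence of noise [10]. For the single noiseless standard map at large kick strength $k$, the mean exponent was recently shown to be positive [11] and equal to $\ln k+O(1)$ [12]. The work closest to ours in method is that of Blumenthal, De Simoi and Zhang [13], who proved a diffusion limit for the single slow variable of a slow-fast standard map. To our knowledge, no Lyapunov plateau or plateau lifetime has been derived for the unitary maps.

We derive both, without adding noise or assuming random phases. We work at small coupling $\theta$ and large $g\theta$, where the local norms are almost conserved and the phases are strongly chaotic. This differs from the simulations of Ref. [5], where $g\theta$ is small. We also show that at fixed system size the plateaus of typical trajectories disappear as $g\theta\to0$. The results are stated in the main text and proved in the appendices.

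## II. Model

We use the map of Refs. [1,2,5] on a ring of $M=2N$ sites, with $N\ge2$:

$$
\begin{aligned}
\varphi_m&=\cos^2\!\theta\,\psi_m+\sin\theta\cos\theta\,(\psi_{m+1}-\psi_{m-1})+\sin^2\!\theta\,\psi_{m+2(-1)^m},\\
\psi_m(t+1)&=e^{ig|\varphi_m(t)|^2}\varphi_m(t).
\end{aligned}\tag{1}
$$

The first line is $\varphi=U\psi$ with a real orthogonal matrix $U$. We write $\psi_m=\sqrt{I_m}\,e^{iq_m}$. At $\theta=0$ all local norms $I_m$ are conserved, and small $\theta$ couples them in an SRN.

Initial states are drawn from the Gibbs distribution $\prod_m2e^{-2I_m}$ conditioned on $\sum_mI_m=N$, with independent uniform phases. Thus $\psi$ is uniform on a sphere and $I$ is uniform on a simplex. This ensemble is invariant under the map. Fixing the total norm ensures that it cannot be responsible for differences between trajectories. We denote the ensemble average by $\mathbb E$ and the root mean square by $\|\cdot\|_2$.

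Unless stated otherwise, $N$ is fixed and limits are taken along any sequence with

$$
\theta\to0,\qquad K:=2g\theta\to\infty,\qquad \frac{t}{\ln g}\to\infty,\qquad t\le K^{1/8}.\tag{2}
$$

Such times exist for $g=\theta^{-\alpha}$ whenever $\alpha>1$. Rescaling $\psi$ shows that a large $g$ is equivalent to $g=1$ at a large norm density.

## III. Lyapunov exponent computation

Let $W(0)$ be a uniformly distributed unit vector in $\mathbb C^M$, independent of $\psi(0)$, and let $W(t)$ follow the linearized map. We study

$$
\Lambda(t)=\frac1t\ln|W(t)|,\qquad \mu(t)=\mathbb E\Lambda(t),\qquad \sigma(t)=\|\Lambda(t)-\mu(t)\|_2.\tag{3}
$$

In the variables $q$ and $p=gI$, one step reads $p'=g|\varphi|^2$ and $q'=\arg\varphi+p'$. Its Jacobian $D$ acts on $w=(\delta q,\delta p)$ as

$$
Dw=K(A\,\delta q,\;A\,\delta q)+Rw,\qquad A_{jk}=-\theta^{-1}U_{jk}\operatorname{Im}(\varphi_j^*\psi_k).\tag{4}
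$$

The remainder $R$ contains no large parameter and is given in Appendix A. The rows and columns of $A$ sum to zero, so we regard $A$ as acting on $H=\{v\in\mathbb R^M:\sum_mv_m=0\}$. Expanding Eq. (1) gives $A=L+O(\theta)$, where

$$
L(I,q)=\sum_mJ_m\sin(q_{m+1}-q_m)\,b_mb_m^T,\qquad J_m=\sqrt{I_mI_{m+1}},\qquad b_m=e_{m+1}-e_m.\tag{5}
$$

Here $e_m$ are the coordinate vectors. We call $J_m$ the strength of bond $m$.

For fixed positive norms and independent uniform phase vectors $q^{(1)},q^{(2)},\dots$, define the *frozen exponent*

$$
F(I)=\lim_{n\to\infty}\frac1n\,\mathbb E_q\ln\|L(I,q^{(n)})\cdots L(I,q^{(1)})\|.\tag{6}
$$

The limit exists by subadditivity and depends on neither $g$ nor $\theta$. It governs the deterministic map in the following sense.

**Result 1.** *In the limit (2),*

$$
\Big\|\Lambda(t)-\ln K-\frac1t\sum_{\tau=0}^{t-1}F(I(\tau))\Big\|_2\longrightarrow0.\tag{7}
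$$

The one-step growth rate of $W$ depends on the history of the trajectory. Equation (7) says that, once averaged over time, it may be replaced by an ordinary function of the local norms. The proof occupies Appendices A and B.

## IV. Statistical properties of the frozen exponent

The frozen exponent is determined up to a small absolute constant by a single bond.

**Result 2.** *For every $N\ge2$ and all positive norms,*

$$
\ln\max_mJ_m\;\le\;F(I)\;\le\;\ln\max_mJ_m+\tfrac12\ln3.\tag{8}
$$

The proof is in Appendix C. Equation (8) shows that $F$ has finite moments of all orders. It also shows that $F$ is not almost surely constant, because $\max_mJ_m$ is arbitrarily small near a vertex of the simplex. Therefore

$$
\bar F=\mathbb EF,\qquad \sigma_0=\|F-\bar F\|_2
$$

are finite numbers that depend only on $N$, and $\sigma_0>0$.

## V. Derivation of prethermalization

By Eq. (7), it remains to follow the norms. In Appendix D we show that, in the time $s=\theta^2t$, their joint distributions converge to those of the stationary diffusion $X(s)$ with generator

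$$
\mathcal L=\sum_m(\partial_m-\partial_{m+1})\,I_mI_{m+1}\,(\partial_m-\partial_{m+1}),\qquad\partial_m=\partial/\partial I_m.\tag{9}
$$

This is the Brownian energy process [14]. Its generator is symmetric for the uniform measure on the simplex and does not raise the degree of a polynomial. It therefore has an orthonormal basis of polynomial eigenfunctions, $\mathcal LP_k=-\gamma_kP_k$, with $P_0=1$. Kim and Sau proved that for unit site weights, as here, its spectral gap equals that of the random walk on the same graph [15]. Hence

$$
\gamma_k\ge\gamma_1=4\sin^2(\pi/2N)\qquad(k\ge1).
$$

Put $F_k=\mathbb E[FP_k]$ and

$$
\sigma_*^2(s)=\sum_{k\ge1}F_k^2\,\Phi(\gamma_ks),\qquad\Phi(z)=\frac{2(z-1+e^{-z})}{z^2},\qquad\Phi(0)=1.\tag{10}
$$

**Result 3.** *In the limit (2),*

$$
\mu(t)-\ln K\to\bar F,\qquad\sigma(t)-\sigma_*(\theta^2t)\to0.\tag{11}
$$

*More precisely, there are three stages.*

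1. *Plateau. If $\theta^2t\to0$, then $\|\Lambda(t)-\ln K-F(I(0))\|_2\to0$.*
2. *Crossover. If $\theta^2t\to s\in(0,\infty)$, then $\Lambda(t)-\ln K$ converges in distribution to $s^{-1}\int_0^sF(X(u))\,du$.*
3. *Thermal value. If $\theta^2t\to\infty$, then $\|\Lambda(t)-\ln K-\bar F\|_2\to0$.*

The first stage is the phenomenon of Ref. [5]. Over a diverging range of times both $\mu$ and $\sigma$ are asymptotically constant, and different trajectories saturate at different exponents. For $g=\theta^{-\alpha}$ this stage occurs for every $\alpha>1$. The mean is the same in all three stages, so its convergence gives no information about thermalization.

The function $\Phi(z)=2\int_0^1(1-u)e^{-zu}du$ decreases strictly to zero, and $z\Phi(z)$ increases to $2$. Thus $\sigma_*$ is continuous and decreases strictly from $\sigma_0$ to zero, with

$$
\lim_{s\to\infty}s\,\sigma_*^2(s)=2\sum_{k\ge1}\frac{F_k^2}{\gamma_k}\in\Big(0,\frac{2\sigma_0^2}{\gamma_1}\Big].\tag{12}
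$$

The tail of the limiting curve is therefore the thermal law $t^{-1/2}$, with a prefactor proportional to $1/\theta$.

For $\alpha>17$ we have $\theta^2K^{1/8}\to\infty$, and the window (2) contains all three stages. Define the plateau lifetime $T_P$ as the first time $t\ge\ln^2g$ at which $\sigma(t)\le\sigma_0/2$. Equation (11) holds along every sequence, and hence uniformly for $\ln^2g\le t\le K^{1/8}$. It follows that

$$
T_P=\frac{s_P+o(1)}{\theta^2},\qquad0<s_P\le\frac{2}{\sin^2(\pi/2N)}.\tag{13}
$$

Here $s_P$ is the unique solution of $\sigma_*(s_P)=\sigma_0/2$, and its upper bound follows from $\sigma_*^2(s)\le2\sigma_0^2/(\gamma_1s)$. To leading order the lifetime is independent of $g$, whereas the Lyapunov time is $1/\ln K$.

We next vary the system size. An average of $N$ weakly dependent local quantities would have a spread of order $N^{-1/2}$. The plateau value behaves instead like a maximum of local quantities (Appendix C).

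**Result 4.** *As $N\to\infty$, $F-\ln\ln N$ converges in probability to a constant, and*

$$
N^\delta\sigma_0(N)\to\infty\qquad\text{for every }\delta>0.\tag{14}
$$

This agrees qualitatively with the persistence of the effect for $N=50$, $100$ and $200$ in Ref. [5].

Finally, we contrast these results with the case of small $K$. The following is a consequence of the classical KAM theorem (Appendix E). Fix $N$ and $\delta>0$. If $g\ge1$ and $K$ is sufficiently small, then with probability at least $1-\delta$,

$$
\Lambda(t)\le C_{N,\delta}\,\frac{\ln(2gt)}{t}\qquad\text{for all }t\ge1.\tag{15}
$$

For $0\le\alpha<1$, a typical trajectory thus never saturates at a positive exponent. The threshold $\alpha=1$ for the plateau cannot be lowered.

## VI. Discussion

We have proved that the unitary circuit map has prethermal Lyapunov plateaus and identified their origin. The deviation vector reaches its asymptotic growth rate while the local norms are still frozen, and this rate is set mainly by the strongest bond. The plateaus merge when the norms diffuse. The same argument gives the lifetime (13), the crossover curve (10) and the prefactor of the thermal decay.

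The results are asymptotic and have a definite range. They concern times up to $K^{1/8}$ and do not assert ergodicity at infinite time. The exponents $1/8$ and $17$ come from our estimates, and we do not expect them to be optimal. For $1<\alpha\le17$ we prove that the plateau exists but do not follow its full decay. In Result 4 the size grows after the limit (2) has been taken.

We have not treated the LRN regime or the weakly chaotic point $g=1$, $\theta=10^{-3}$ simulated in Ref. [5], and Eq. (13) should not be extrapolated to that point. Equation (15) shows that at $g=1$ the plateaus of typical trajectories can survive the limit $\theta\to0$ only if $N$ grows as well. That joint limit remains open.

## Appendix A: On the derivation of the random phase property

We show that the present phases are nearly uniform even when the past of the trajectory, and the direction of the deviation vector, are known to high accuracy. The construction is a many-dimensional form of Dolgopyat's standard pairs, as used in Ref. [13].

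Constants $C$ depend only on $N$. We take $\theta$ small and $K$ large, so that $g\ge K\ge1$.

### 1. Nearly singular points are rare

Let $\kappa$ be the smallest singular value of $A$ on $H$, and set

$$
\zeta(\psi)=\min\{1,\ \kappa,\ \min_m|\psi_m|^2,\ \min_m|\varphi_m|^2\}.
$$

We have

$$
A_{jk}=-\theta^{-1}\sum_{l\ne k}U_{jk}U_{jl}\operatorname{Im}(\psi_l^*\psi_k).
$$

The coefficients are analytic at $\theta=0$, where $A=L$. In particular, $A$ and $\zeta$ are bounded and Lipschitz on the sphere, uniformly in $\theta$. We claim that, uniformly for small $\theta\ge0$,

$$
\mathbb E\,\zeta^{-\nu}\le C,\qquad\nu=13/40<1/3.\tag{A1}
$$

The variables $|\psi_m|^2$ and $|\varphi_m|^2$ have bounded densities, and $\kappa\ge|\det_HA|/C$. It therefore suffices to bound $\mathbb E|\det_HA|^{-\nu}$. The determinant is homogeneous in $\psi$, so we may replace the sphere by $2M$ independent real Gaussian coordinates.

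The matrix $A$ is affine in each single coordinate $\operatorname{Re}\psi_m$ or $\operatorname{Im}\psi_m$. Only the four rows $j$ with $U_{jm}\ne0$ depend on that coordinate, and all rows add up to zero. The derivative of $A$ thus has rank at most three, and $\det_HA$ has degree at most three in each coordinate.

For a Gaussian $\xi$ and $z\in\mathbb C$ we have $\mathbb E|\xi-z|^{-3\nu}\le C(1+|z|)^{-3\nu}$, because $3\nu<1$. Let $P(\xi)=c\prod_i(\xi-z_i)$ have degree at most three. Hölder's inequality gives

$$
\mathbb E|P(\xi)|^{-\nu}\le C\Big[|c|\prod_i(1+|z_i|)\Big]^{-\nu}\le C|c'|^{-\nu}
$$

for any coefficient $c'$ of $P$. Applying this to one coordinate after another gives $\mathbb E|\det_HA|^{-\nu}\le C|c(\theta)|^{-\nu}$, where $c(\theta)$ is the coefficient of any chosen monomial.

At $q_m=2\pi m/M$ and positive norms, $L$ is positive definite on $H$. Some monomial therefore has $c(0)\ne0$. Continuity in $\theta$ proves (A1).

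### 2. An invariant cone

The entries of $R$ in Eq. (4) are sums of the derivatives

$$
\frac{\partial p'_j}{\partial p_k}=U_{jk}\operatorname{Re}\frac{\varphi_j}{\psi_k},\qquad
\frac{\partial\arg\varphi_j}{\partial q_k}=U_{jk}\operatorname{Re}\frac{\psi_k}{\varphi_j},\qquad
\frac{\partial\arg\varphi_j}{\partial p_k}=\frac{U_{jk}}{2g}\operatorname{Im}\frac1{\varphi_j\psi_k^*}.
$$

Hence $\|R\|\le C/\zeta$. Since $D$ is symplectic,

$$
\|D^{-1}\|=\|D\|\le CK/\zeta.\tag{A2}
$$

Put

$$
\eta=K^{-2/5},\qquad\varepsilon=(K\eta^2)^{-1}=K^{-1/5}.
$$

At points $\psi,\tilde\psi$ where $\zeta\ge\eta/2$, the same formulas give

$$
\|D\|\le CK,\qquad\|D(\psi)-D(\tilde\psi)\|\le C(K+\eta^{-2})|\psi-\tilde\psi|\le CK|\psi-\tilde\psi|.\tag{A3}
$$

Let $\Pi$ be the orthogonal projection onto $H$. For $w=(\delta q,\delta p)$ write $v=\Pi\delta q$, and define the cone $\mathcal C=\{w:|w|\le2|v|\}$. If $w\in\mathcal C$ and $\zeta\ge\eta/2$, then $|Rw|\le C|v|/\eta\le C\varepsilon K|Av|$. Therefore

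$$
Dw=K\big[(Av,Av)+O(\varepsilon|Av|)\big]\in\mathcal C,\qquad|Dw|\ge\tfrac14K\eta|w|.\tag{A4}
$$

### 3. Cells

The global phase plays no role. The relative phases $x=\Pi q$ lie on the torus $\mathbb T=H/\Pi(2\pi\mathbb Z^M)$. Let $Q$ be an open fundamental parallelepiped, which we identify with its image in $\mathbb T$. Fix a nonzero $w(0)\in\mathcal C$, let $w(t)$ be its iterate, and write $\hat v(t)=v(t)/|v(t)|$.

For each positive $I(0)$ we construct nested families of disjoint open sets of initial phases, called cells. A cell of generation $t$ is mapped diffeomorphically onto $Q$ by $x(0)\mapsto x(t)$, and on it $\zeta(\psi(\tau))\ge\eta/2$ for all $\tau<t$. The only cell of generation zero is $Q$. Let $\Omega_t$ be the event that the initial state lies in a cell of generation $t$.

**Lemma.** *The cells can be chosen so that the following hold for $t\le2K^{1/8}$.*

(a) $\Pr(\Omega_t^c)\le Ct\eta^\nu\le CK^{-1/200}$.

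(b) *Given $I(0)$ and a cell of generation $t$, the density of $x(t)$ relative to the uniform one is $1+O(t\varepsilon)$.*

(c) *On such a cell, $I(\tau)$ varies by at most $C/g$ and $\hat v(\tau)$ by at most $C\varepsilon$ for $\tau\le t$. For $\tau<t$, $x(\tau)$ varies by at most $C(K\eta/2)^{-(t-\tau)}$.*

*Proof.* Take a cell of generation $t$ and parametrize it by $y=x(t)\in Q$. Its tangent vectors at time zero have the form $(\delta x,0)\in\mathcal C$. By (A4) they remain in $\mathcal C$ up to time $t$. Hence $I(t)$ is a $(2/g)$-Lipschitz function of $y$. Write $\psi_y=(\sqrt{I_m(t)}\,e^{iy_m})_m$ and $h(y)=x(t+1)$.

Call $y_0$ admissible if

$$
\zeta(\psi_{y_0})\ge\eta,\qquad\operatorname{dist}(y_0,\partial Q)\ge\eta,\qquad h(y_0)\in Q.
$$

If such a point exists, then $I_m(t)\ge\eta-C/g\ge\eta/2$ throughout $Q$, so $\psi_y$ is $C$-Lipschitz. Let $B$ be the ball of radius $c_0\eta$ about $y_0$, where $c_0$ is a small constant. On $B$ we have $\zeta\ge\eta/2$. With $A_0=A(\psi_{y_0})$, Eq. (4) gives

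$$
\|dh(y)-KA_0\|\le CK|y-y_0|+C/\eta\le K\eta/2.\tag{A5}
$$

The smallest singular value of $KA_0$ is at least $K\eta$. A lift of $h$ to $H$ is therefore injective on $B$ and expands distances by at least $K\eta/2$. By the contraction mapping theorem, its image contains the ball about $h(y_0)$ of radius $c_0K\eta^2/2=c_0/(2\varepsilon)$.

For large $K$ this ball contains the closure of the translate of $Q$ in which $h(y_0)$ lies. Hence the connected component of $h^{-1}(Q)$ through $y_0$ lies in $B$, has diameter at most $C/(K\eta)$, and is mapped diffeomorphically onto $Q$. The components containing admissible points, pulled back to time zero, are the cells of generation $t+1$. They are disjoint because they are distinct components.

Only inadmissible points are lost at each step. By invariance of the ensemble and (A1), their probability is at most $C\eta^\nu+C\eta$. This proves (a).

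On a new cell, the first inequality in (A5) gives $\|dh-KA_0\|\le C/\eta$. Thus $\ln|\det dh|=\ln|\det_H KA_0|+O(\varepsilon)$. The oscillation of the logarithm of the conditional density grows by at most $C\varepsilon$ per step. Since $t\varepsilon\to0$, this proves (b).

The claims on $I$ and $x$ in (c) follow from the Lipschitz bound, the nesting and the expansion. For $\hat v$, compare two trajectories in one cell of generation $t$. At time $\tau<t$ their distance modulo the global phase is $d_\tau\le C(K\eta/2)^{-(t-\tau)}$. Let $\rho_\tau$ be the distance between their unit vectors $w(\tau)/|w(\tau)|$. Equations (A3) and (A4) give $\rho_{\tau+1}\le(C/\eta)(\rho_\tau+d_\tau)$, with $\rho_0=0$. Hence

$$
\rho_t\le C\sum_{j\ge1}\Big(\frac{2C}{K\eta^2}\Big)^j\le C\varepsilon.
$$

Inside $\mathcal C$, $\hat v$ is a Lipschitz function of $w/|w|$. Earlier times follow by nesting. ∎

## Appendix B: On the derivation of the time-dependent Lyapunov exponent

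We prove Result 1.

### 1. Reduction to a vector in the cone

Let $\mathcal J_t$ be the Cartesian Jacobian of $t$ steps, and let $u$ be its most expanded unit vector. Then

$$
\|\mathcal J_t\|\,|u\cdot W(0)|\le|W(t)|\le\|\mathcal J_t\|.
$$

The root mean square of $\ln|u\cdot W(0)|$ is a finite constant. Passing to the variables $(q,p)$ changes $\ln\|\mathcal J_t\|$ by at most $C[1+\ln g-\ln\zeta(\psi(0))-\ln\zeta(\psi(t))]$.

The cone $\mathcal C$ has nonempty interior, so it contains a fixed basis $w_i(0)$ of $\mathbb R^{2M}$. The norm of a matrix is comparable to the largest norm of its values on this basis. By (A1),

$$
\Big\|\Lambda(t)-\max_i\frac1t\ln|w_i(t)|\Big\|_2\le\frac{C\ln g}{t}\to0.
$$

It suffices to prove Eq. (7) for $t^{-1}\ln|w(t)|$ with one fixed nonzero $w(0)\in\mathcal C$.

Define $\ell(\tau)=\ln\big(|v(\tau+1)|/(K|v(\tau)|)\big)$ on $\Omega_{\tau+1}$, and $\ell(\tau)=0$ elsewhere. On $\Omega_{\tau+1}$, Eq. (A4) gives

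$$
\ell(\tau)=\ln|A\hat v(\tau)|+O(\varepsilon),\qquad\hat v(\tau+1)=\frac{A\hat v(\tau)}{|A\hat v(\tau)|}+O(\varepsilon),\tag{B1}
$$

where $A$ is evaluated at $\psi(\tau)$. In particular $|\ell(\tau)|\le C-\ln\zeta(\psi(\tau))$, so the fourth moments of $\ell(\tau)$ are uniformly bounded.

On $\Omega_t$ we have

$$
\frac1t\ln|w(t)|-\ln K-\frac1t\sum_{\tau<t}\ell(\tau)=O(1/t).
$$

By (A1) and (A2), the left side has $L^4$ norm at most $C\ln K$. The contribution of $\Omega_t^c$ to its $L^2$ norm is therefore at most $C\ln K\,\Pr(\Omega_t^c)^{1/4}\to0$. With $\Delta(\tau)=\ell(\tau)-F(I(\tau))$, it remains to show

$$
\Big\|\frac1t\sum_{\tau<t}\Delta(\tau)\Big\|_2\to0.\tag{B2}
$$

### 2. The trajectory seen from a random time

Let $\tau_*$ be uniform on $\{0,\dots,t-1\}$ and independent of the initial state. Give $\hat v(\tau)$ an arbitrary fixed value outside $\Omega_\tau$. The random sequence

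$$
\big(I(\tau_*),\ \hat v(\tau_*),\ x(\tau_*),\ x(\tau_*+1),\dots\big)
$$

takes values in a compact metrizable space. Every parameter sequence thus has a subsequence along which it converges in distribution, say to $(I,v,\xi_0,\xi_1,\dots)$. It is enough to prove (B2) along such a subsequence. The limit $I$ is uniform on the simplex.

Fix $j$, and condition on $\tau_*$, on $I(0)$ and on a cell of generation $\tau_*+j$. By part (c) of the Lemma, all entries preceding $x(\tau_*+j)$ are constant up to $o(1)$. By part (b), $x(\tau_*+j)$ is uniform up to $o(1)$. By part (a), the cells have total probability $1-o(1)$. Testing against products of continuous functions shows that $\xi_j$ is uniform and independent of $(I,v,\xi_0,\dots,\xi_{j-1})$.

For fixed $n$, the average in (B2) differs from the $\tau_*$-average of $n^{-1}\sum_{j<n}\Delta(\tau_*+j)$ by boundary terms of $L^2$ norm $O(n/t)$. Jensen's inequality then gives

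$$
\begin{aligned}
\limsup\Big\|\frac1t\sum_{\tau<t}\Delta(\tau)\Big\|_2
&\le\lim\Big\|\frac1n\sum_{j<n}\Delta(\tau_*+j)\Big\|_2\\
&=\Big\|\frac1n\ln|L(I,\xi_{n-1})\cdots L(I,\xi_0)v|-F(I)\Big\|_2.
\end{aligned}\tag{B3}
$$

To justify the equality, note that $I$ changes by $O(\theta)$ per step, that $A=L+O(\theta)$, and that each $L(I,\xi_j)$ is almost surely invertible on $H$. The recursion (B1) therefore passes to the limit in distribution. The fourth moment bound gives convergence of second moments. We may replace $F$ by a continuous function at an arbitrarily small cost in $L^2$, because every $I(\tau)$ has the same distribution.

### 3. The random product

We use the following theorem of Furstenberg and Kifer [16]. Suppose that independent, identically distributed invertible matrices satisfy $\mathbb E\ln^+\|L^{\pm1}\|<\infty$, and that their support leaves no proper nonzero subspace invariant. Then every fixed nonzero vector almost surely grows at the top Lyapunov rate.

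For almost every $I$, integrability follows from (A1) at $\theta=0$. The functions $\sin(q_{m+1}-q_m)$ are linearly independent, so an invariant subspace of $H$ is invariant under each $b_mb_m^T$. If it is nonzero, it contains some $b_m$. Since $b_m\cdot b_{m+1}=-1$, it then contains all $b_m$ and equals $H$.

Apply the theorem conditionally on $(I,v)$. The variable in the last line of (B3) tends to zero almost surely as $n\to\infty$. Its fourth moments are bounded by (A1), so it also tends to zero in $L^2$. This proves (B2) and Result 1. ∎

## Appendix C: Further insights into the frozen exponent

We prove Results 2 and 4. Constants in this appendix are independent of $N$ and $I$. In the first two subsections $I$ is fixed and $\mathbb E$ averages over phases. Write $S_m=\sin(q_{m+1}-q_m)$ and $L_j=L(I,q^{(j)})$.

### 1. The strongest bond

For $v\in H$ put $y_m=b_m\cdot v$, so that $|y|$ is a norm on $H$. Under $L$,

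$$
y'_k=\sum_m(b_k\cdot b_m)J_mS_my_m.
$$

Since $\mathbb ES_mS_l=\delta_{ml}/2$ and $\sum_k(b_k\cdot b_m)^2=6$,

$$
\mathbb E|y'|^2=3\sum_mJ_m^2y_m^2\le3(\max_mJ_m)^2|y|^2.
$$

Iteration and Jensen's inequality give the upper bound in Eq. (8).

The lower bound uses subharmonicity, in the manner of Herman [17]. For real coefficients $c_m$ and any index $l$,

$$
\mathbb E\ln\Big|\sum_mc_mS_m\Big|\ge\ln\frac{|c_l|}2=\mathbb E\ln|c_lS_l|.\tag{C1}
$$

Indeed, multiplying the sum by $z=e^{iq_l}$ gives a polynomial in $z$ with constant term $(c_le^{iq_{l+1}}-c_{l-1}e^{iq_{l-1}})/2i$. By Jensen's formula, the average over $q_l$ is at least the logarithm of the modulus of this term. Applying the formula again in $e^{iq_{l-1}}$ yields (C1).

Set $u_m=\sqrt{J_m}\,b_m$, so that $L=\sum_mS_mu_mu_m^T$. Define

$$
Z_n(k,m)=u_k^TL_n\cdots L_2u_m\,S_m^{(1)},\qquad a_n(k,m)=\mathbb E\ln|Z_n(k,m)|.
$$

The $u_m$ span $H$, so $n^{-1}\mathbb E\ln\max_{k,m}|Z_n(k,m)|\to F$. Transposition shows that $a_n(k,m)=a_n(m,k)$. Expanding $L_{n+1}$ gives

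$$
Z_{n+n'}(k,m)=\sum_lZ'_{n'}(k,l)Z_n(l,m),\tag{C2}
$$

where $Z'$ is built from the later steps. The $l$th term depends on step $n+1$ only through the factor $S_l^{(n+1)}$. By (C1),

$$
a_{n+n'}(k,m)\ge a_{n'}(k,l)+a_n(l,m).
$$

In particular $a_{2rn}(m,m)\ge2r\,a_n(k,m)$. Letting $r\to\infty$ gives

$$
F\ge a_n(k,m)/n\qquad\text{for all }n,k,m.\tag{C3}
$$

Since $a_1(m,m)=\mathbb E\ln|2J_mS_m|=\ln J_m$, Result 2 follows. ∎

### 2. Reduction to a maximum of local quantities

Let $M\ge2n+2$ and put $f_n(m)=\max_ka_n(k,m)/n$. The quantity $Z_n(k,m)$ involves only the $2n+1$ bonds within distance $n$ of $m$, and it vanishes if $k$ lies outside them. Thus $f_n(m)$ depends on only $2n+2$ consecutive norms. We claim that for large $n$,

$$
\max_mf_n(m)\le F\le\max_mf_n(m)+\delta_n,\qquad\delta_n=\frac{C\ln^2n}{\sqrt n}.\tag{C4}
$$

The lower bound is (C3). For the upper bound we use fractional moments, as is done for directed polymers [18].

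Let $Y=\ln|Z_n(k,m)|$ with $k$ within distance $n$ of $m$, and let $\mathbb E_j$ average over step $j$ only. With the other steps fixed, $Z_n=\sum_lc_lS_l^{(j)}$ has at most $2n+1$ terms, and their phase differences are independent. Put $c=\max_l|c_l|$. Then $|Z_n|\le(2n+1)c$. Integrating over the phase difference of the largest term gives $\Pr(|Z_n|<uc)\le C\sqrt u$. Together with (C1), these bounds show that $Y_j=Y-\mathbb E_jY$ satisfies

$$
Y_j\le\ln(4n+2),\qquad\mathbb E_jY_j^2\le C\ln^2n.
$$

Take $\beta=n^{-1/2}$, with $n$ so large that $\beta\ln(4n+2)\le1$. Since $e^z\le1+z+z^2$ for $z\le1$,

$$
\mathbb E_je^{\beta Y_j}\le1+C\beta^2\ln^2n.
$$

The martingale differences of $Y$ are the conditional means of $Y_j$ given the first $j$ steps. By Jensen's inequality they obey the same conditional bound. Multiplying over $j$ gives

$$
\mathbb E|Z_n(k,m)|^\beta\le\exp[\beta a_n(k,m)+C\ln^2n].
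$$

Now expand $Z_{rn}$ into $r$ independent blocks by (C2), and use $|\sum z_i|^\beta\le\sum|z_i|^\beta$. This yields

$$
\begin{aligned}
\beta\,\mathbb E\ln\max_{k,m}|Z_{rn}(k,m)|
&\le\ln\sum_{k,m}\mathbb E|Z_{rn}(k,m)|^\beta\\
&\le\ln M+r\big[\ln(2n+1)+\beta n\max_mf_n(m)+C\ln^2n\big].
\end{aligned}
$$

Dividing by $\beta rn$ and letting $r\to\infty$ proves (C4).

### 3. Dependence on the system size

First let the $I_m$ be independent with density $2e^{-2I}$, and fix a large $n$. The function $e^{f_n(m)}$ is homogeneous of degree one in its $2n+2$ norms. It therefore equals $\rho V$, where $\rho$ is the sum of these norms and $V$ depends only on their ratios.

The variable $\rho$ has a gamma distribution of rate $2$ and is independent of $V$. The variable $V$ is positive, and it is bounded because $|Z_n|\le(4\rho)^n$. Let $V_n$ be its essential supremum. Then $\ln\Pr(\rho V>x)\sim-2x/V_n$ as $x\to\infty$. With $\lambda_N=\ln\ln N+\ln(V_n/2)$, this means that for fixed $z$,

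$$
\Pr(f_n(m)>\lambda_N+z)=N^{-e^z+o(1)}.
$$

Use a union bound over all $M$ windows, and independence of $\lfloor M/(2n+2)\rfloor$ disjoint ones. We obtain $\max_mf_n(m)-\lambda_N\to0$ in probability, and

$$
\Pr\big(\max_mf_n(m)>\lambda_N+z\big)=N^{1-e^z+o(1)}\qquad(z>0).
$$

By (C4), $F-\ln\ln N$ is asymptotically confined to an $N$-independent interval of length $\delta_n$. Since $\delta_n\to0$, it converges in probability to a constant.

Moreover, $F\le\lambda_N+2\delta_n$ with probability tending to one, while $F>\lambda_N+3\delta_n$ with probability at least $N^{1-e^{3\delta_n}+o(1)}$. Comparing two independent copies gives

$$
\operatorname{Var}F\ge\delta_n^2\,N^{1-e^{3\delta_n}+o(1)}.
$$

The exponent can be made arbitrarily close to zero by the choice of $n$.

To return to fixed total norm, put $\mathcal A=\sum_mI_m$. Then

$$
F(I)=F(NI/\mathcal A)+\ln(\mathcal A/N).
$$

The two terms are independent, and $NI/\mathcal A$ is uniform on the simplex. The last term tends to zero in probability and has variance $O(1/N)$. Hence $\sigma_0^2=\operatorname{Var}F-O(1/N)$, and Result 4 follows. ∎

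## Appendix D: On the derivation of the norm diffusion

We prove Result 3. Suppose first that $\theta^2t$ is bounded. Constants may now depend on this bound and on the polynomials involved.

Write $\langle\cdot\rangle$ for the uniform phase average at fixed $I$, and put $j_m=J_m\cos(q_{m+1}-q_m)$. Equation (1) gives

$$
\begin{aligned}
I'_m-I_m&=2\theta(j_m-j_{m-1})+O(\theta^2),\\
\langle I'_m-I_m\rangle&=\theta^2(I_{m+1}+I_{m-1}-2I_m)+O(\theta^4).
\end{aligned}
$$

Since $\langle j_mj_l\rangle=\delta_{ml}I_mI_{m+1}/2$, Taylor's formula yields, for any polynomial $P$,

$$
\langle P(I')-P(I)\rangle=\theta^2\mathcal LP(I)+O(\theta^3).
$$

The difference $P(I')-P(I)$ is $\theta$ times a uniformly bounded, uniformly Lipschitz function of $\psi$. On a cell of generation $\tau\le t$, the Lemma shows that the amplitudes $\sqrt{I_m(\tau)}$ vary by $O(g^{-1/2})$ and that the phase density is $1+O(t\varepsilon)$. Therefore

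$$
\mathbb E[P_k(I(\tau+1))\mid\text{cell}]=(1-\theta^2\gamma_k)\,\mathbb E[P_k(I(\tau))\mid\text{cell}]+O(\theta^3+\theta g^{-1/2}+\theta t\varepsilon).\tag{D1}
$$

Because $\theta\le Ct^{-1/2}$, the errors over $t$ steps add up to $O(\theta+\sqrt{t/g}+t^{3/2}\varepsilon)$. This tends to zero, since $t\le g^{1/8}$ and $t^{3/2}\varepsilon\le K^{-1/80}$.

Let $t_1\le t_2\le t$, and let $Z$ be a fixed polynomial in the norms at finitely many times not later than $t_1$. By part (c) of the Lemma, $Z$ differs by $O(1/g)$ from a bounded function $\tilde Z$ that is constant on cells of generation $t_1$. Apply (D1) to

$$
\mathbb E[\tilde ZP_k(I(\tau))\mathbf 1_{\Omega_\tau}],\qquad t_1\le\tau<t_2.
$$

Each step has an additional error $O(\Pr(\Omega_\tau\setminus\Omega_{\tau+1}))$, and these errors sum to $o(1)$. Uniformly in the chosen times, we obtain

$$
\mathbb E[ZP_k(I(t_2))]=e^{-\gamma_k\theta^2(t_2-t_1)}\,\mathbb E[ZP_k(I(t_1))]+o(1).\tag{D2}
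$$

The process $X$ satisfies the same identity without error and has the same one-time distribution. Every polynomial is a finite combination of the $P_k$. By induction on the number of times, all joint moments of the $I(\tau)$ differ by $o(1)$ from those of the $X(\theta^2\tau)$. The simplex is compact, so the joint distributions converge.

Suppose $\theta^2t\to s>0$. For a polynomial $P$, all moments of $t^{-1}\sum_{\tau<t}P(I(\tau))$ converge to those of the bounded variable $s^{-1}\int_0^sP(X(u))\,du$. By stationarity, replacing $P$ by $F$ changes either average by at most $\|F-P\|_2$, which can be made arbitrarily small. The time average of $F$ thus converges in distribution, together with its first two moments. The limiting mean is $\bar F$, and the limiting variance is

$$
\frac1{s^2}\int_0^s\!\!\int_0^s\sum_{k\ge1}F_k^2e^{-\gamma_k|u-u'|}\,du\,du'=\sigma_*^2(s).
$$

Suppose $\theta^2t\to0$. Equation (D2) with $Z=P_k(I(0))$ gives $\|P_k(I(\tau))-P_k(I(0))\|_2\to0$ uniformly for $\tau\le t$. By approximation, the same holds for $F$.

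Suppose $\theta^2t\to\infty$. Divide the time interval into blocks of length $\lfloor s/\theta^2\rfloor$ with $s$ fixed. The incomplete last block has vanishing weight. Stationarity and the triangle inequality give

$$
\limsup\Big\|\frac1t\sum_{\tau<t}F(I(\tau))-\bar F\Big\|_2\le\sigma_*(s),
$$

and the right side tends to zero as $s\to\infty$.

Combined with Result 1, these statements prove the three stages. Equation (11) follows because $\theta^2t$ converges in $[0,\infty]$ along a subsequence of any sequence. ∎

## Appendix E: The regime of small $g\theta$

We derive Eq. (15). At fixed total norm and modulo the global phase, Eq. (1) is an exact symplectic map of $(x,\Pi p)$, since it is composed of Hamiltonian flows that conserve the total norm. Where all $I_m$ exceed a fixed positive number, it is an analytic $O(K)$ perturbation of the twist map

$$
(x,\Pi p)\mapsto(x+\Pi p,\ \Pi p).
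$$

For $g\ge1$ this estimate is uniform on a complex neighborhood of fixed width.

Cover all but a fraction $\delta/2$ of the available momenta by disjoint cubes inside such a region, with a side length independent of $g$. The KAM theorem for analytic exact symplectic perturbations of a nondegenerate twist map [19,20] applies to each cube. For small enough $K$, all but a fraction $\delta/2$ of the phase space over the cube lies on invariant Lagrangian tori. On each torus the map is conjugate to a rotation, by an embedding that is uniformly $C^1$-close to an unperturbed one. The required smallness of $K$ is the same for all cubes, because lattice translations of $\Pi p$ are symmetries of the twist map.

The derivatives of the iterates are bounded along such a torus. By symplectic duality they are also bounded on the quotient by its tangent space. The global phase direction and the variation of the total norm are preserved. The full tangent map in $(q,p)$ is therefore block triangular, with four diagonal blocks whose products remain bounded. Its off-diagonal blocks are bounded at each step, so the product of $t$ steps has norm at most $C_{N,\delta}t^3$. Returning to Cartesian coordinates costs a factor of at most $C_{N,\delta}\,g$. This proves Eq. (15). ∎

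## References

[1] M. Malishava and S. Flach, Phys. Rev. Lett. **128**, 134102 (2022).

[2] M. Malishava and S. Flach, Chaos **32**, 063113 (2022).

[3] A. Patra and S. Flach, arXiv:2603.22806.

[4] X. Zhang, B. Dietz, and S. Flach, arXiv:2607.14549.

[5] X. Zhang, G. M. Lando, B. Dietz, and S. Flach, *Observation of prethermalization in weakly nonintegrable unitary maps*, arXiv:2501.07956.

[6] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[7] K.-D. Nguyen Thu Lam and J. Kurchan, *Stochastic perturbation of integrable systems: a window to weakly chaotic systems*, arXiv:1305.4503.

[8] T. Laffargue, P. Sollich, J. Tailleur, and F. van Wijland, *Large-scale fluctuations of the largest Lyapunov exponent in diffusive systems*, arXiv:1406.6370.

[9] D. Pazó, J. M. López, and A. Politi, Phys. Rev. Lett. **117**, 034101 (2016).

[10] A. Blumenthal, J. Xue, and Y. Yang, *Lyapunov exponents for random perturbations of coupled standard maps*, arXiv:2004.10626.

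[11] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math.

[12] S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.

[13] A. Blumenthal, J. De Simoi, and K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.

[14] C. Giardinà, J. Kurchan, F. Redig, and K. Vafayi, J. Stat. Phys. **135**, 25 (2009).

[15] S. Kim and F. Sau, *Spectral gap of the symmetric inclusion process*, arXiv:2303.16607.

[16] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).

[17] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[18] F. Comets and V. Vargas, ALEA Lat. Am. J. Probab. Math. Stat. **2**, 267 (2006).

[19] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[20] Z. Shang, J. Dyn. Differ. Equ. **12**, 357 (2000).
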